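\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Spec}{\Delta(\mathcal{G})}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Asymptotic graph homomorphism is fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ lies below a graph $H$ in the asymptotic cohomomorphism order if the $n$th strong power of $G$ maps, preserving non-edges, to the $(n+o(n))$th strong power of $H$. This order underlies the duality theory of Shannon capacity. Luchnikov, Wittebol and Zuiddam (2025) showed that it contains every countable preorder. They asked whether it is even \emph{fractal}, in the sense that its intervals already contain every countable preorder.

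We answer this question affirmatively. Apart from the intervals inside the three-element chain at the bottom of the order, every proper interval is countably universal. In particular, the order is dense above that chain. The universal suborder can be placed arbitrarily close to a non-complete lower endpoint in the asymptotic spectrum distance. We also find that the graphs of Shannon capacity exactly $\sqrt5$ form a universal order.

The proof rests on an asymptotic analogue of sparse incomparability: whenever $H$ is not below $G$, this is witnessed by a graph that maps to $H$ and has Lov\'asz number at most $2+\eps$. We combine this with two properties that we establish for all points of the asymptotic spectrum of graphs, using the probabilistic refinement of Vrana (2021).
\end{abstract}

\section{Introduction}

This paper is about the intervals of the asymptotic cohomomorphism order, which compares graphs through maps between their large strong powers. For the ordinary homomorphism order, three structural theorems are known. The order is universal, meaning that it contains all countable preorders \cite{Hed69,PT80}. It is dense, apart from trivial gaps at the bottom \cite{Wel82}. Finally, it is fractal: apart from the same exceptions, each interval is universal \cite{FHLN17}. The third theorem implies the other two. We prove it for the asymptotic order.

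The asymptotic order comes from the problem of determining the Shannon capacity of a graph \cite{Sha56,Lov79}. Building on Strassen \cite{Str88}, Zuiddam \cite{Zui19} described both the capacity and the order in terms of a set of graph parameters, the asymptotic spectrum of graphs. Wang and Shayevitz \cite{WS17} studied the same comparison of powers through their graph information ratio. Later work found a convex structure on the spectrum \cite{Vra21} and used the spectrum to define a distance between graphs \cite{dBBZ24}.

The closest earlier result is due to Luchnikov, Wittebol and Zuiddam \cite{LWZ25}, who proved that the asymptotic order is universal and posed the fractal property as an open problem. (Universality has since also been proved for the quantum homomorphism order \cite{Lon26}.) Their graphs are built from fraction graphs and one fixed graph, and are compared using two explicit spectral points and their interpolations. An arbitrary interval, with endpoints $G$ and $H$, presents two new difficulties. First, we may have no description of any spectral point that distinguishes $G$ from $H$. Second, many spectral points may agree on $G$ and $H$, and at each of them an intermediate graph has to take exactly the common value.

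Our results are the following.
\begin{itemize}
\item An interval of the asymptotic cohomomorphism order is countably universal if and only if its upper endpoint has a non-bipartite complement. This settles the problem from \cite{LWZ25} and determines all gaps of the order.
\item If the lower endpoint is not complete, the universal suborder can be found arbitrarily close to it. In addition, such an interval contains a join-preserving copy of the cohomomorphism order and has no finite maximal antichain.
\item The main tool, Proposition~\ref{prop:light}, may be useful elsewhere. If $H$ is not asymptotically below a non-complete graph $G$, then neither is some graph $K$ that maps to $H$, has Lov\'asz number at most $2+\eps$, and exceeds $G$ by a factor of at most $1+\eps$ at every spectral point.
\end{itemize}

\section{Graph cohomomorphism and the fractal property}

All graphs are finite and simple, and $\GG$ is the set of their isomorphism classes. We write $\overline G$ for the complement of $G$, $G[S]$ for an induced subgraph, and $G-v$ for the result of deleting a vertex $v$. The edgeless graph on $n\ge0$ vertices is $E_n$, and the cycle of length $\ell$ is $C_\ell$. A graph is \emph{non-empty} if it has a vertex.

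Two vertices are \emph{separated} if they are distinct and non-adjacent. We use two graphs on $V(G)\times V(H)$. In the strong product $G\boxtimes H$, two pairs are separated when they are separated in at least one coordinate. In the \emph{meet} $G\wedge H$, they are separated when they are separated in both coordinates. Thus the meet is the complement of the categorical product of $\overline G$ and $\overline H$. The \emph{join} $G+H$ arises from the disjoint union $G\sqcup H$ by adding all edges between the two parts. Sums of graphs always denote joins.

A \emph{cohomomorphism} is a vertex map that sends separated pairs to separated pairs. If there is one from $G$ to $H$, we write $G\le H$. We have $G\wedge H\le G$ and $G\wedge H\le H$, and $G+H\le K$ holds exactly when $G\le K$ and $H\le K$. A graph $G$ satisfies $E_2\le G$ unless it is complete, in which case $G\le E_1$. It satisfies $G\le E_2$ exactly when $\overline G$ is bipartite, and it is then equivalent to $E_0$, $E_1$ or $E_2$.

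An \emph{order-embedding} between preorders is a map that both preserves and reflects the order. A preorder is \emph{countably universal} if each countable preorder has an order-embedding into it. An \emph{antichain} is a set of pairwise incomparable elements.

In this language, the fractal theorem of Fiala, Hubi\v{c}ka, Long and Ne\v{s}et\v{r}il \cite{FHLN17} reads as follows: if $G\le H$, $H\not\le G$ and $\overline H$ is not bipartite, then the graphs strictly between $G$ and $H$ are countably universal under $\le$. They give two proofs. One uses the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl \cite{NR89}. The other extends the Ne\v{s}et\v{r}il--Perles proof of density (see \cite{HN04}), which considers graphs of the form $G+(H\wedge Z)$. Both exclude unwanted maps by looking at odd cycles and connected components in the complement.

\section{Result: asymptotic cohomomorphism is fractal}

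The \emph{asymptotic cohomomorphism preorder} is defined by
\[
G\lesssim H\quad\iff\quad G^{\boxtimes n}\le H^{\boxtimes(n+o(n))}.
\]
Clearly $G\le H$ implies $G\lesssim H$. We write $G\prec H$ if $G\lesssim H$ and $H\not\lesssim G$. In that case we consider the \emph{interval}
\[
(G,H)=\{K\in\GG : G\prec K\prec H\},
\]
ordered by $\lesssim$. An empty interval is called a \emph{gap}.

\begin{theorem}\label{th:main}
Let $G\prec H$. If $\overline H$ is not bipartite, then $(G,H)$ is countably universal. In particular, $(\GG,\lesssim)$ has an order-embedding into $(G,H)$.
\end{theorem}

The hypothesis is necessary. If $\overline H$ is bipartite, then every $K\lesssim H$ is equivalent to a member of the chain $E_0\prec E_1\prec E_2$ (see Lemma~\ref{lem:bottom}). So, up to equivalence, the only gaps are $(E_0,E_1)$ and $(E_1,E_2)$.

The construction gives more information. Let $\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$ be the Shannon capacity, where $\alpha$ is the independence number, and let $\vartheta$ be the Lov\'asz number. The \emph{asymptotic spectrum distance} \cite{dBBZ24} between $G$ and $K$ is $\sup_f|f(G)-f(K)|$, where $f$ ranges over the asymptotic spectrum (see Section~\ref{sec:spec}).

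\begin{theorem}\label{th:refined}
Let $E_2\le G\prec H$.
\begin{enumerate}[\upshape(a)]
\item For every $r>0$, the graphs in $(G,H)$ at asymptotic spectrum distance at most $r$ from $G$ form a countably universal preorder.
\item If $\Theta(G)=\vartheta(G)>2$, then the graphs in $(G,H)$ of Shannon capacity exactly $\Theta(G)$ form a countably universal preorder.
\item There is a map $\Phi$ from the non-empty graphs to $(G,H)$ such that $\Phi(A+B)=\Phi(A)+\Phi(B)$, and $A\le B$ if and only if $\Phi(A)\lesssim\Phi(B)$.
\end{enumerate}
\end{theorem}

Part (b) applies to $E_n$ for $n\ge3$ and to $C_5$, whose capacity is $\sqrt5$ \cite{Lov79}. It does not extend to $G=E_2$, since complements of odd cycles have capacity greater than $2$ \cite{BH03}.

The proof has four steps.
\begin{enumerate}[(1)]
\item We show that $H\not\lesssim G$ implies $H\wedge Z\not\lesssim G$ for every graph $Z$ with a sufficiently strong mixing property. Such a graph $Z$ can have Lov\'asz number close to $2$.
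\item We pass to a minimal induced subgraph $K$ of $H\wedge Z$ with $K\not\lesssim G$. It has many vertices, and this forces $f(K)\le(1+\eps)f(G)$ for every spectral point $f$.
\item Given a spectral point $f$ and a graph $A$ with $f(A)>2$, we move $f$ slightly towards $\vartheta$. The new point is larger on $A$ than on any graph that has Lov\'asz number close enough to $2$ and that exceeded $A$ at $f$ only slightly, if at all. This takes the place of the classical arguments with odd cycles and components.
\item Together, these steps produce two incomparable graphs in each interval. Iterating gives a binary tree of graphs. As in \cite{LWZ25}, joins of graphs from such a tree represent every countable preorder.
\end{enumerate}

Section~\ref{sec:spec} recalls the asymptotic spectrum, and Section~\ref{sec:opt} proves the two properties of spectral points behind steps (2) and (3). Step (1) is carried out in Section~\ref{sec:mix}, and steps (2) and (3) in Section~\ref{sec:light}. In Section~\ref{sec:warm} we first apply these tools to density and to finite antichains. Section~\ref{sec:proof} proves Theorems~\ref{th:main} and~\ref{th:refined}, and Section~\ref{sec:disc} lists open problems.

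\section{Asymptotic spectrum of graphs}\label{sec:spec}

A \emph{spectral point} is a function $f:\GG\to\RR_{\ge0}$ that is additive under $\sqcup$, multiplicative under $\boxtimes$, monotone under $\le$, and satisfies $f(E_n)=n$. The \emph{asymptotic spectrum} $\Spec$ is the set of all spectral points. We will often use the next two results without mention.

\begin{theorem}[\cite{Zui19}]
We have $G\lesssim H$ if and only if $f(G)\le f(H)$ for all $f\in\Spec$. Moreover, $\Theta(G)=\min_{f\in\Spec}f(G)$.
\end{theorem}

\begin{lemma}[\cite{Vra21}]
Every $f\in\Spec$ satisfies $f(G+H)=\max\{f(G),f(H)\}$.
\end{lemma}

It follows that $G+H\lesssim K$ whenever $G\lesssim K$ and $H\lesssim K$.

The only explicit spectral point we need is the Lov\'asz number \cite{Lov79,Zui19}. For non-empty $G$, the number $\vartheta(G)$ is the minimum of $\max_v\langle c,u_v\rangle^{-2}$ over real unit vectors $c$ and $(u_v)_{v\in V(G)}$ such that separated vertices receive orthogonal vectors. For odd $\ell\ge3$, the results of \cite{Lov79} give
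\begin{equation}\label{eq:cycle}
\vartheta(\overline{C_\ell})=1+\frac1{\cos(\pi/\ell)}.
\end{equation}
This value is greater than $2$ and strictly decreasing in $\ell$.

\begin{lemma}\label{lem:bottom}
If $K\lesssim E_2$, then $K\le E_2$. If $E_2\lesssim K$, then $E_2\le K$.
\end{lemma}
\begin{proof}
If $K\not\le E_2$, then $\overline K$ contains a cycle of some odd length $\ell$. Hence $\overline{C_\ell}\le K$ and $\vartheta(K)>2$. If $E_2\not\le K$, then $K\le E_1$ and $\vartheta(K)\le1$.
\end{proof}

\section{The asymptotic spectrum and optimal distributions}\label{sec:opt}

Logarithms are to base $2$. We write $\Ent(P)$ for the Shannon entropy and $D(Q\|P)=\sum_vQ(v)\log(Q(v)/P(v))$ for the relative entropy. Let $f\in\Spec$, and let $P$ be a probability distribution on the vertices of a non-empty graph $G$. The \emph{probabilistic refinement} of $f$ is
\[
f(G,P)=\lim_{\eps\to0}\limsup_{n\to\infty}f\bigl(G^{\boxtimes n}[T^n_\eps(P)]\bigr)^{1/n},
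\]
where $T^n_\eps(P)$ consists of the words whose empirical distribution is within $\eps$ of $P$. We only use it through the following facts.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2, Proposition 3.3, Corollary 3.11]{Vra21}}]
Let $f\in\Spec$ and put $F(G,P)=\log f(G,P)$.
\begin{enumerate}
\item[\upshape(V1)] $f(G)=\max_Pf(G,P)$, and $f(G,P)=f(G[\supp P],P)$.
\item[\upshape(V2)] Both $F(G,P)$ and $\Ent(P)-F(G,P)$ are concave in $P$.
\item[\upshape(V3)] If $\psi:G\to H$ is a cohomomorphism, then $F(G,P)\le F(H,\psi_*P)$, where $\psi_*P$ is the image of $P$ under $\psi$.
\item[\upshape(V4)] $F(G+H,\,pP\oplus(1-p)Q)=pF(G,P)+(1-p)F(H,Q)$ for $p\in[0,1]$.
\item[\upshape(V5)] For $g\in\Spec$ and $\lambda\in[0,1]$, there is a spectral point whose value on each non-empty graph $G$ is $\max_Pf(G,P)^{1-\lambda}g(G,P)^\lambda$.
\end{enumerate}
\end{theorem}

Call $P$ \emph{$f$-optimal} if $f(G,P)=f(G)$. On a vertex-transitive graph the uniform distribution is $f$-optimal: average an $f$-optimal distribution over all automorphisms and use (V2) and (V3).

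This section proves two lemmas. The first is known for vertex-transitive graphs \cite{Vra21,dBBZ24}, but we need it for all graphs.

\begin{lemma}\label{lem:delete}
Let $K$ be a graph with $N\ge2$ vertices and let $f\in\Spec$. Then some vertex $v$ satisfies $f(K)\le\frac N{N-1}f(K-v)$.
\end{lemma}

The second transfers information from an arbitrary spectral point to the Lov\'asz number.

\begin{lemma}\label{lem:theta}
Let $f\in\Spec$, let $A$ be a graph with $f(A)>2$, and let $P$ be an $f$-optimal distribution on $V(A)$. Then $\vartheta(A,P)>2$.
\end{lemma}

Both follow from a first-order optimality condition.

\begin{lemma}\label{lem:first}
Let $P$ be an $f$-optimal distribution on $V(A)$, and let $Q$ be a distribution with $\supp Q\subseteq\supp P$. Then
\[
\log f(A)\le\log f(A,Q)+D(Q\|P).
\]
\end{lemma}
\begin{proof}
Write $F(\cdot)=\log f(A,\cdot)$. For small $t>0$, the function $P_t=(P-tQ)/(1-t)$ is a probability distribution, and $P=tQ+(1-t)P_t$. Since $\Ent-F$ is concave,
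\begin{align*}
F(P)-tF(Q)-(1-t)F(P_t)&\le\Ent(P)-t\Ent(Q)-(1-t)\Ent(P_t)\\
&=tD(Q\|P)+(1-t)D(P_t\|P).
\end{align*}
Optimality gives $F(P_t)\le F(P)$, so the left-hand side is at least $t(F(P)-F(Q))$. Also,
\[
D(P_t\|P)\le\log e\sum_{v\in\supp P}\frac{(P_t(v)-P(v))^2}{P(v)}=O(t^2).
\]
Divide by $t$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Let $P$ be $f$-optimal and choose $v$ with $P(v)\le1/N$. Let $Q$ be $P$ conditioned on $V(K)\setminus\{v\}$. Then $D(Q\|P)=-\log(1-P(v))\le\log\frac N{N-1}$, and $f(K,Q)\le f(K-v)$ by (V1). Now apply Lemma~\ref{lem:first}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
By (V1) and monotonicity, replacing $A$ by $A[\supp P]$ changes none of $f(A)$, $f(A,P)$ and $\vartheta(A,P)$. So assume that $P$ has full support. Put $\rho=f(A)>2$. For $S\subseteq V(A)$, let $N(S)$ be the set of vertices that are separated from at least one vertex of $S$.

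We first claim that
\begin{equation}\label{eq:hall}
P(N(I))>P(I)\qquad\text{for every non-empty clique $I$ of $A$.}
\end{equation}
The sets $I$ and $N(I)$ are disjoint. Let $R$ be the set of the remaining vertices, and put $s=\rho P(I)+P(R)$. Let $Q$ be the distribution that equals $\rho P/s$ on $I$, equals $P/s$ on $R$, and vanishes on $N(I)$. Then
\[
D(Q\|P)=Q(I)\log\rho-\log s.
\]
The graph $A[I\cup R]$ is the join of $A[I]$ and $A[R]$, and we have $f(A[I])=1$ and $f(A[R])\le\rho$. Hence (V1) and (V4) give $\log f(A,Q)\le Q(R)\log\rho$; this also holds if $R$ is empty. By Lemma~\ref{lem:first} we get $\log\rho\le\log\rho-\log s$. Thus $s\le1=P(I)+P(N(I))+P(R)$, that is, $P(N(I))\ge(\rho-1)P(I)$. This proves \eqref{eq:hall}.

Since $f(A)>2$, the graph $\overline A$ contains a cycle of some odd length $\ell$. Let $U$ be the uniform distribution on the vertices of this cycle. The finitely many inequalities \eqref{eq:hall} are strict and $P$ has full support. So we can fix $t\in(0,1)$ such that $P'=(P-tU)/(1-t)$ is a probability distribution with $P'(N(I))\ge P'(I)$ for all cliques $I$.

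This inequality extends to all sets $S\subseteq V(A)$. Indeed, $I=S\setminus N(S)$ is a clique with $N(I)\subseteq N(S)\setminus S$, and so
\[
P'(S)=P'(I)+P'(S\cap N(S))\le P'(N(S)\setminus S)+P'(S\cap N(S))=P'(N(S)).
\]
By the weighted form of Hall's theorem (equivalently, by max-flow min-cut), there is a distribution on ordered separated pairs both of whose marginals equal $P'$. Hence $P'$ is a convex combination of uniform distributions on separated pairs.

The function $T(\cdot)=\log\vartheta(A,\cdot)$ is concave, and it equals $\log\vartheta(E_2)=1$ at the uniform distribution on a separated pair. Therefore $T(P')\ge1$. As $\overline{C_\ell}$ is vertex-transitive, (V3) and \eqref{eq:cycle} give $T(U)\ge\log\vartheta(\overline{C_\ell})>1$. We conclude that $T(P)\ge tT(U)+(1-t)T(P')>1$.
\end{proof}

\section{Meets with mixing graphs}\label{sec:mix}

Let $0<\delta<1$. A non-empty graph $Z$ is \emph{$\delta$-mixing} if for any two sets $A,B\subseteq V(Z)$ of size at least $\delta|V(Z)|$, not necessarily disjoint, some vertex of $A$ is separated from some vertex of $B$.

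\begin{lemma}\label{lem:lift}
Let $G$ be non-empty and $H\not\lesssim G$. There is a $\delta\in(0,1)$ such that $H\wedge Z\not\lesssim G$ for every $\delta$-mixing graph $Z$.
\end{lemma}

Spectral points need not satisfy $f(H\wedge Z)=\min\{f(H),f(Z)\}$, as Zeiss \cite{Zei26} has shown, so we argue directly with cohomomorphisms. We select a most frequent image on each fibre, as in the usual proofs of sparse incomparability (see \cite{NR89,HN04}). The new issue is that one graph $Z$ must work for all powers. The selection then fails in a small fraction of the coordinates, and we pay for those by recording them.

\begin{proof}
Choose $f\in\Spec$ with $f(H)>f(G)$, and let $h$ be the binary entropy function. Fix $\eta\in(0,1/2)$ and then $\delta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
2^{h(\eta)}|V(H)|^\eta f(G)<f(H)\qquad\text{and}\qquad\delta^\eta\le|V(G)|^{-2}.
\end{equation}
Suppose that $Z$ is $\delta$-mixing and $H\wedge Z\lesssim G$. For all large $n$, there is then a cohomomorphism $\psi:(H\wedge Z)^{\boxtimes n}\to G^{\boxtimes m}$ with $m=n+o(n)\le2n$. We write the vertices of its domain as $(x,z)$ with $x\in V(H)^n$ and $z\in V(Z)^n$.

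For each $x$, let $c(x)$ be a most frequent value of $\psi(x,\cdot)$, and put
\[
S_x=\{z\in V(Z)^n:\psi(x,z)=c(x)\}.
\]
The density of $S_x$ in $V(Z)^n$ is at least $|V(G)|^{-2n}\ge\delta^{\eta n}$. Let $B_x$ be the set of coordinates $i$ for which $\{z_i:z\in S_x\}$ has fewer than $\delta|V(Z)|$ elements. Since $S_x$ is contained in the product of its projections, its density is at most $\delta^{|B_x|}$. Hence $|B_x|\le\eta n$. The label $b(x)=(B_x,(x_i)_{i\in B_x})$ therefore takes $M$ different values, where
\[
M\le\sum_{j\le\eta n}\binom nj|V(H)|^j\le2^{h(\eta)n}|V(H)|^{\eta n}.
\]

We claim that $x\mapsto(b(x),c(x))$ is a cohomomorphism from $H^{\boxtimes n}$ to $E_M\boxtimes G^{\boxtimes m}$. Let $x$ and $y$ be separated, say in coordinate $i$. If $b(x)\ne b(y)$, then their images are separated. Otherwise $B_x=B_y$, and $x$ and $y$ agree on this set, so it does not contain $i$. Because $Z$ is $\delta$-mixing, there are $z\in S_x$ and $z'\in S_y$ such that $z_i$ and $z'_i$ are separated. Then $(x,z)$ and $(y,z')$ are separated, and hence so are their images $c(x)$ and $c(y)$ under $\psi$. This proves the claim.

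Applying $f$ gives $f(H)^n\le Mf(G)^m$. Taking $n$th roots and letting $n\to\infty$ contradicts \eqref{eq:eta}.
\end{proof}

Next we need mixing graphs with small Lov\'asz number. Graphs defined by one prescribed inner product are a familiar source of integrality gaps for $\vartheta$ \cite{KG98}, usually analysed with the Frankl--R\"odl theorem \cite{FR87}. We use a variant over a large alphabet, for which there is a short direct proof.

\begin{lemma}\label{lem:mixing}
For all $\delta\in(0,1)$ and $\eps>0$, there is a $\delta$-mixing graph $Z$ with $\vartheta(Z)\le2+\eps$.
\end{lemma}
\begin{proof}
Choose integers $L\ge1/\eps$ and $d>2(L+1)/\delta^2$. Put $k=(L+1)d$ and $\tau=\delta2^{-k-1}$, and note that $\delta^2d^2>2k$. Choose an integer $q>d/\tau^2$, and let $\Sigma=\{\pm e_1,\dots,\pm e_q\}\subseteq\RR^q$. The graph $Z$ has vertex set $\Sigma^k\subseteq\RR^{qk}$, and $x,y$ are separated exactly when $\langle x,y\rangle=-(k-d)$.

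The unit vectors $u_x=(\sqrt{k-d},\,x)/\sqrt{2k-d}$ are orthogonal for separated vertices. With $c=(1,0,\dots,0)$, they show that
\[
\vartheta(Z)\le\frac{2k-d}{k-d}=2+\frac1L\le2+\eps.
\]

Now let $A,B\subseteq\Sigma^k$ have density at least $\delta$. For a set $S$ of $d$ coordinates, an \emph{$S$-fibre} is a subset of $\Sigma^k$ obtained by fixing all coordinates outside $S$. Let $A'$ consist of those $a\in A$ such that, for every $S$, the set $A$ has density at least $\tau$ in the $S$-fibre through $a$. Each $S$ excludes a set of density at most $\tau$, so $A'$ has density at least $\delta-2^k\tau=\delta/2$. Define $B'\subseteq-B$ from the set $-B$ in the same way.

Some $a\in A'$ and $b\in B'$ differ in at most $d$ coordinates. To see this, let $g(x)$ be the Hamming distance from $x\in\Sigma^k$ to $A'$. Changing one coordinate changes $g$ by at most $1$, so the Efron--Stein inequality \cite[Theorem 3.1]{BLM13} gives $\Var g\le k/2$ under the uniform distribution. If $g>d$ on all of $B'$, then for independent uniform $x,y$ we would have
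\[
\Var g=\tfrac12\,\mathbb E\bigl(g(x)-g(y)\bigr)^2\ge(\delta/2)^2d^2>k/2,
\]
a contradiction.

So $a$ and $b$ lie in a common $S$-fibre, in which both $A$ and $-B$ have density at least $\tau$. Draw $x$ and $y$ independently and uniformly from this fibre. With probability at least $\tau^2$, we have $x\in A$ and $y\in-B$. With probability at most $d/q<\tau^2$, we have $x_i=\pm y_i$ for some $i\in S$. Hence there are $x\in A$ and $y\in-B$ that agree outside $S$ and are orthogonal in every coordinate of $S$. Then $\langle x,y\rangle=k-d$, so $x\in A$ and $-y\in B$ are separated.
\end{proof}

\section{Light graphs and separating spectral points}\label{sec:light}

We call a graph $K$ \emph{$\eps$-light over $G$} if
\[
\vartheta(K)\le2+\eps\qquad\text{and}\qquad f(K)\le(1+\eps)f(G)\quad\text{for all }f\in\Spec.
\]
The graphs that are $\eps$-light over $G$ are closed under joins and under going down in $\le$. They include every $K\le G$ with $\vartheta(K)\le2+\eps$. They remain light if we increase $\eps$ or replace $G$ by a graph $G'$ with $G\lesssim G'$.

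\begin{proposition}\label{prop:light}
Let $E_2\le G$, $H\not\lesssim G$ and $\eps>0$. There is a graph $K\le H$ that is $\eps$-light over $G$ and satisfies $K\not\lesssim G$.
\end{proposition}
\begin{proof}
Fix an odd integer $\ell\ge\max\{3,1/\eps\}$. By Lemmas~\ref{lem:lift} and~\ref{lem:mixing}, there is a graph $Z$ with
\[
H\wedge Z\not\lesssim G\qquad\text{and}\qquad\vartheta(Z)<\min\{2+\eps,\vartheta(\overline{C_\ell})\}.
\]
Let $K$ be a minimal induced subgraph of $H\wedge Z$ with $K\not\lesssim G$, and let $N=|V(K)|$. Then $K\le H$ and $\vartheta(K)\le\vartheta(Z)$.

Since $E_2\le G$, we have $K\not\le E_2$, so $\overline K$ contains a cycle of some odd length $\ell'$. From $\vartheta(\overline{C_{\ell'}})\le\vartheta(K)<\vartheta(\overline{C_\ell})$ and \eqref{eq:cycle} we get $\ell'>\ell$. Thus $N-1\ge\ell\ge1/\eps$.

Let $f\in\Spec$, and take $v$ as in Lemma~\ref{lem:delete}. Minimality gives $K-v\lesssim G$, and therefore
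\[
f(K)\le\Bigl(1+\frac1{N-1}\Bigr)f(K-v)\le(1+\eps)f(G).\qedhere
\]
\end{proof}

Proposition~\ref{prop:light} yields new graphs that are not below a given graph. The next statement ensures that a given graph is not below the new ones.

\begin{proposition}\label{prop:sep}
Let $E_2\le G$ and $A\not\lesssim G$. There are $\eps>0$ and $\phi\in\Spec$ such that $\phi(G+K)<\phi(A)$ for every graph $K$ that is $\eps$-light over $G+A$.
\end{proposition}
\begin{proof}
Choose $f\in\Spec$ with $f(A)>f(G)\ge2$, and let $P$ be an $f$-optimal distribution on $V(A)$. By Lemma~\ref{lem:theta}, the number $\beta=\vartheta(A,P)$ is greater than $2$. Fix a small $\lambda\in(0,1)$ and then a small $\eps>0$ such that
\begin{equation}\label{eq:lambda}
f(G)^{1-\lambda}\vartheta(G)^\lambda<f(A)^{1-\lambda}\beta^\lambda
\qquad\text{and}\qquad
(1+\eps)^{1-\lambda}(2+\eps)^\lambda<\beta^\lambda.
\end{equation}
Let $\phi$ be the spectral point given by (V5) for $f$, $g=\vartheta$ and $\lambda$. Evaluating at $P$ shows that $\phi(A)\ge f(A)^{1-\lambda}\beta^\lambda$. By (V1), every graph $Y$ satisfies $\phi(Y)\le f(Y)^{1-\lambda}\vartheta(Y)^\lambda$.

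The first inequality in \eqref{eq:lambda} now gives $\phi(G)<\phi(A)$. If $K$ is $\eps$-light over $G+A$, then $f(K)\le(1+\eps)f(G+A)=(1+\eps)f(A)$, and the second inequality gives
\[
\phi(K)\le f(A)^{1-\lambda}(1+\eps)^{1-\lambda}(2+\eps)^\lambda<\phi(A).\qedhere
\]
\end{proof}

\section{Warm-up: density and finite antichains}\label{sec:warm}

Two shorter applications show how the propositions of Section~\ref{sec:light} are used.

\subsubsection*{Density}

\begin{proposition}\label{prop:dense}
If $E_2\le G\prec H$, then $(G,H)$ is not a gap.
\end{proposition}
\begin{proof}
Choose $f\in\Spec$ and $\eps>0$ with $(1+\eps)f(G)<f(H)$, and let $K$ be given by Proposition~\ref{prop:light}. Then $G\prec G+K\lesssim H$ and $f(G+K)<f(H)$.
\end{proof}

\subsubsection*{Finite antichains}

\begin{proposition}
If $E_2\le G\prec H$, then every finite antichain in $(G,H)$ is contained in a larger antichain in $(G,H)$.
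\end{proposition}
\begin{proof}
Let $\mathcal A$ be the antichain. By Proposition~\ref{prop:dense}, we may assume that it has an element $A$. By Lemma~\ref{lem:bottom}, every $B\in\mathcal A$ satisfies $E_2\le B$. Take $\eps$ and $\phi$ from Proposition~\ref{prop:sep} for $A\not\lesssim G$. After decreasing $\eps$, each $B\in\mathcal A\setminus\{A\}$ has a spectral point $f_B$ with $f_B(B)>(1+\eps)f_B(A)$.

Proposition~\ref{prop:light}, applied to $H\not\lesssim A$, gives a graph $K_A\le H$ that is $\eps$-light over $A$ and satisfies $K_A\not\lesssim A$. Applied to $A\not\lesssim B$ for $B\in\mathcal A\setminus\{A\}$, it gives $K_B\le A$ with $K_B\not\lesssim B$ and $\vartheta(K_B)\le2+\eps$. These graphs are also $\eps$-light over $A$.

Put $Y=G+\sum_{B\in\mathcal A}K_B$. Then $G\lesssim Y\lesssim H$, and $Y$ is below no member of $\mathcal A$. It is also above none, because $\phi(Y)<\phi(A)$ and $f_B(Y)\le(1+\eps)f_B(A)<f_B(B)$ for $B\ne A$. Being incomparable with $A$, the graph $Y$ is equivalent to neither $G$ nor $H$.
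\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:refined}}\label{sec:proof}

We follow the scheme of \cite{LWZ25}: assign a graph and a witness spectral point to every binary word, and take joins over finite sets of words. There the graphs encode an arrangement of lines. Here they come from repeatedly splitting a given graph.

\subsubsection*{Representing preorders by sets of binary words}

Let $W=\{0,1\}^*$, with empty word $\emptyset$. Every word counts as a prefix of itself. The next lemma is a form of the representation of countable orders due to Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN11} (see also \cite[Section 2]{FHLN17}). We include a proof because we need the distinguished words $w(x)$.

\begin{lemma}\label{lem:words}
Let $(X,\le_X)$ be a countable preorder. There are finite sets $W_x\subseteq W$ and words $w(x)\in W_x$, for $x\in X$, with the following properties.
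\begin{enumerate}[\upshape(1)]
\item If $x\le_Xy$, then every word in $W_x$ has a prefix in $W_y$.
\item If $w(x)$ has a prefix in $W_y$, then $x\le_Xy$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the elements of $X$ as $x_1,x_2,\dots$. Call a word $u$ of length $n$, where $1\le n\le|X|$, \emph{admissible} if $u_n=1$ and $u_i\le u_j$ for all $i,j\le n$ with $x_i\le_Xx_j$. For $x=x_m$, let $W_x$ consist of the admissible words whose length $n$ satisfies $n\le m$ and $x_n\le_Xx$. Let $w(x)$ be the word of length $m$ whose $i$th letter is $1$ exactly when $x\le_Xx_i$. Then $w(x)\in W_x$.

For (1), let $y=x_k$ and let $u\in W_x$ have length $n$, so that $x_n\le_Xy$. If $n\le k$, then $u\in W_y$. If $n>k$, then $u_k=1$ by admissibility, and the prefix of $u$ of length $k$ lies in $W_y$.

For (2), let the prefix have length $n$. It ends in $1$, so $x\le_Xx_n$. It lies in $W_y$, so $x_n\le_Xy$.
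\end{proof}

\subsubsection*{Embedding binary words into an interval}

\begin{lemma}\label{lem:tree}
Let $E_2\le G$ and $K\not\lesssim G$. There are graphs $H_w\le K$ and spectral points $\phi_w$, for $w\in W$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item If $u$ is a prefix of $w$, then $H_w\le H_u$.
\item We have $\phi_w(H_w)>\phi_w(G)$. If $u$ is not a prefix of $w$, then $\phi_w(H_w)>\phi_w(H_u)$.
\end{enumerate}
\end{lemma}

We first derive both theorems from this lemma.

\begin{proof}[Proof of Theorem~\ref{th:refined} assuming Lemma~\ref{lem:tree}]
Choose $f_0\in\Spec$ with $f_0(G)<f_0(H)$, and let $\eps>0$ be any number with $(1+\eps)f_0(G)<f_0(H)$. Take $K\le H$ from Proposition~\ref{prop:light} and apply Lemma~\ref{lem:tree} to $G$ and $K$. Given a countable preorder $X$, use Lemma~\ref{lem:words} to define
\[
Y_x=G+\sum_{u\in W_x}H_u\qquad(x\in X).
\]
We have $G\le Y_x\le G+K\lesssim H$. The point $\phi_{w(x)}$ shows that $Y_x\not\lesssim G$, and $f_0$ shows that $H\not\lesssim G+K$. So every $Y_x$, and every non-empty finite join of such graphs, lies in $(G,H)$.

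The first parts of Lemmas~\ref{lem:words} and~\ref{lem:tree} give
\begin{equation}\label{eq:pres}
x\le_Xy\quad\Longrightarrow\quad Y_x\le Y_y.
\end{equation}
If $x\not\le_Xy$, then no word of $W_y$ is a prefix of $w(x)$. Hence the second part of Lemma~\ref{lem:tree} gives
\begin{equation}\label{eq:refl}
x\not\le_Xy\quad\Longrightarrow\quad\phi_{w(x)}(Y_x)\ge\phi_{w(x)}(H_{w(x)})>\phi_{w(x)}(Y_y).
\end{equation}
Thus $x\mapsto Y_x$ is an order-embedding of $X$ into $(G,H)$.

(a) Since $K$ is $\eps$-light over $G$, every $f\in\Spec$ satisfies
\[
0\le f(Y_x)-f(G)\le\eps f(G)\le\eps|V(G)|.
\]
It suffices to take $\eps\le r/|V(G)|$.

(b) Take $\eps\le\vartheta(G)-2$. Then $\Theta(G)\le\Theta(Y_x)\le\vartheta(G+K)=\vartheta(G)=\Theta(G)$.

(c) Let $X$ be the set of non-empty graphs with connected complement, ordered by $\le$. Every non-empty graph $A$ is a join $\sum_iA_i$ of members of $X$, uniquely up to the order of the terms. Put $\Phi(A)=\sum_iY_{A_i}$. This map preserves joins. Let $B=\sum_jB_j$ be decomposed in the same way. By connectedness, $A\le B$ holds exactly when for every $i$ there is a $j$ with $A_i\le B_j$. In that case $\Phi(A)\le\Phi(B)$ by \eqref{eq:pres}. Otherwise some $A_i$ is below no $B_j$, and by \eqref{eq:refl} the point $\phi_{w(A_i)}$ is larger on $\Phi(A)$ than on $\Phi(B)$.
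\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Lemma~\ref{lem:tree}]
If $E_2\le G$, apply Theorem~\ref{th:refined}(a). Otherwise $G\le E_1$. Since $\overline H$ is not bipartite, Lemma~\ref{lem:bottom} gives $E_2\prec H$. So $(G,H)$ contains the interval $(E_2,H)$, which is universal by the first case.
\end{proof}

\subsubsection*{Splitting a graph}

It remains to prove Lemma~\ref{lem:tree}. The following lemma supplies one branching of the tree. It is an asymptotic counterpart of \cite[Lemma 4.1]{FHLN17}, and as there, the second graph is chosen after the first.

\begin{lemma}\label{lem:split}
Let $E_2\le G$ and $H\not\lesssim G$. There are graphs $H_0,H_1\le H$ such that
\[
H_0\not\lesssim G+H_1,\qquad H_1\not\lesssim G+H_0,\qquad H\not\lesssim G+H_0+H_1.
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:sep} with $A=H$, there is an $\eps>0$ such that
\begin{equation}\label{eq:stay}
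H\not\lesssim G+K\qquad\text{whenever $K\le H$ and $\vartheta(K)\le2+\eps$.}
\end{equation}
Proposition~\ref{prop:light} gives $H_0\le H$ with $H_0\not\lesssim G$ and $\vartheta(H_0)\le2+\eps$. By Proposition~\ref{prop:sep} with $A=H_0$, there is an $\eps'\in(0,\eps]$ such that $H_0\not\lesssim G+K$ whenever $K$ is $\eps'$-light over $G+H_0$.

By \eqref{eq:stay} we have $H\not\lesssim G+H_0$. So Proposition~\ref{prop:light} gives a graph $H_1\le H$ that is $\eps'$-light over $G+H_0$ and satisfies $H_1\not\lesssim G+H_0$. The choice of $\eps'$ ensures that $H_0\not\lesssim G+H_1$. Finally, apply \eqref{eq:stay} to $K=H_0+H_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
By recursion on the length of $w$, we construct graphs $G_w$ and $H_w$ with $G\le G_w$ and $H_w\not\lesssim G_w$. Start with $G_\emptyset=G$ and $H_\emptyset=K$. Given $G_w$ and $H_w$, apply Lemma~\ref{lem:split} to them to obtain $H_{w0},H_{w1}\le H_w$, and set
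\[
G_{w0}=G_w+H_{w1},\qquad G_{w1}=G_w+H_{w0}.
\]
The first two conclusions of Lemma~\ref{lem:split} allow the recursion to continue. The third provides a spectral point $\phi_w$ with
\begin{equation}\label{eq:witness}
\phi_w(H_w)>\phi_w(G_w+H_{w0}+H_{w1}).
\end{equation}
Property (1) holds by construction, and $\phi_w(H_w)>\phi_w(G)$ follows from \eqref{eq:witness}.

Let $u$ be a word that is not a prefix of $w$. If $w$ is a proper prefix of $u$, then $H_u\le H_{w0}+H_{w1}$. Otherwise there are a word $p$ and distinct letters $a,b$ such that $pa$ is a prefix of $u$ and $pb$ is a prefix of $w$. Then $H_u\le H_{pa}\le G_{pb}\le G_w$. In both cases, \eqref{eq:witness} gives $\phi_w(H_w)>\phi_w(H_u)$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Theorem~\ref{th:main} determines which preorders embed into each interval. By \eqref{eq:pres} and \eqref{eq:refl}, our maps are order-embeddings for $\le$ and for $\lesssim$ simultaneously, and hence for every preorder between these two. The proof does not use fraction graphs or the projective rank, so it also gives a different route to the universality theorem of \cite{LWZ25}.

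\subsubsection*{Open problems}

Our methods leave the following finer questions unanswered.
\begin{itemize}
\item \textbf{Incomparability with arbitrary graphs.} Suppose that $E_2\le G$, $A\not\lesssim G$ and $H\not\lesssim B$. Is there a graph $K\le H$ with $K\not\lesssim B$ and $A\not\lesssim G+K$? Propositions~\ref{prop:light} and~\ref{prop:sep} settle the case $B=G+A$.
\item \textbf{Join-semilattices.} Up to equivalence, $(\GG,\lesssim)$ is a join-semilattice. Does every countable join-semilattice embed into it with joins preserved? Theorem~\ref{th:refined}(c) covers those that embed in this way into the non-empty graphs under cohomomorphism.
\item \textbf{Level sets of Shannon capacity.} If $\Theta(G)>2$, are the graphs of capacity exactly $\Theta(G)$ always countably universal? Theorem~\ref{th:refined}(b) proves this when the Lov\'asz bound is tight for $G$.
\end{itemize}

\begin{thebibliography}{FHLN17}

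\bibitem[BH03]{BH03}
T.~Bohman and R.~Holzman.
A nontrivial lower bound on the Shannon capacities of the complements of odd cycles.
\emph{IEEE Trans. Inform. Theory} 49 (2003), 721--722.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem[dBBZ24]{dBBZ24}
D.~de Boer, P.~Buys and J.~Zuiddam.
The asymptotic spectrum distance, graph limits, and the Shannon capacity.
arXiv:2404.16763, 2024.

\bibitem[FHLN17]{FHLN17}
J.~Fiala, J.~Hubi\v{c}ka, Y.~Long and J.~Ne\v{s}et\v{r}il.
Fractal property of the graph homomorphism order.
\emph{European J. Combin.} 66 (2017), 101--109. arXiv:1606.07881.

\bibitem[FR87]{FR87}
P.~Frankl and V.~R\"odl.
Forbidden intersections.
\emph{Trans. Amer. Math. Soc.} 300 (1987), 259--286.

\bibitem[Hed69]{Hed69}
Z.~Hedrl\'in.
On universal partly ordered sets and classes.
\emph{J. Algebra} 11 (1969), 503--509.

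\bibitem[HN04]{HN04}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\emph{Graphs and Homomorphisms}.
Oxford University Press, 2004.

\bibitem[HN11]{HN11}
J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il.
Some examples of universal and generic partial orders.
In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemp. Math. 558, AMS, 2011. arXiv:1002.1633.

\bibitem[KG98]{KG98}
J.~Kleinberg and M.~X. Goemans.
The Lov\'asz theta function and a semidefinite programming relaxation of vertex cover.
\emph{SIAM J. Discrete Math.} 11 (1998), 196--204.

\bibitem[Lon26]{Lon26}
Y.~Long.
The quantum homomorphism orders of graphs are universal.
arXiv:2605.19543, 2026.

\bibitem[Lov79]{Lov79}
L.~Lov\'asz.
On the Shannon capacity of a graph.
\emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem[LWZ25]{LWZ25}
A.~Luchnikov, J.~Wittebol and J.~Zuiddam.
Universality of asymptotic graph homomorphism.
arXiv:2512.05357, 2025.

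\bibitem[NR89]{NR89}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Chromatically optimal rigid graphs.
\emph{J. Combin. Theory Ser. B} 46 (1989), 133--141.

\bibitem[PT80]{PT80}
A.~Pultr and V.~Trnkov\'a.
\emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}.
North-Holland, 1980.

\bibitem[Sha56]{Sha56}
C.~E. Shannon.
The zero error capacity of a noisy channel.
\emph{IRE Trans. Inform. Theory} 2 (1956), 8--19.

\bibitem[Str88]{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.} 384 (1988), 102--152.

\bibitem[Vra21]{Vra21}
P.~Vrana.
Probabilistic refinement of the asymptotic spectrum of graphs.
\emph{Combinatorica} 41 (2021), 873--904. Numbering as in arXiv:1903.01857.

\bibitem[Wel82]{Wel82}
E.~Welzl.
Color-families are dense.
\emph{Theoret. Comput. Sci.} 17 (1982), 29--41.

\bibitem[WS17]{WS17}
L.~Wang and O.~Shayevitz.
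Graph information ratio.
\emph{SIAM J. Discrete Math.} 31 (2017). arXiv:1612.09343.

\bibitem[Zei26]{Zei26}
J.~A. Zeiss.
Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation.
arXiv:2610.41977, 2026.

\bibitem[Zui19]{Zui19}
J.~Zuiddam.
The asymptotic spectrum of graphs and the Shannon capacity.
\emph{Combinatorica} 39 (2019), 1173--1184.

\end{thebibliography}

\end{document}
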